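\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\title{Short closed geodesics passing near every point\\
of an arithmetic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a closed hyperbolic surface, a closed geodesic which passes within
distance $\eps$ of every point has length at least a constant times
$\eps^{-1}$. Basmajian, Parlier and Souto constructed one of length
$O(\eps^{-1}\log\eps^{-1})$, which left open whether the logarithm is
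needed. We prove that it is not needed on any closed arithmetic surface,
where length $O(\eps^{-1}\log\log\eps^{-1})$ suffices. The geodesic is
assembled from the closed geodesics attached to a sparse random set of
discriminants.%
\footnote{{\bf AMS codes:} 53C22, 30F35, 11H06, 52C15. {\bf Keywords:}
closed geodesics, arithmetic surfaces, quantitative density, geometry of
numbers.}
\end{abstract}

\section{Introduction}

The way in which long closed geodesics spread over a hyperbolic surface
has been examined from both the dynamical and the arithmetic side. Bowen
\cite{Bow} proved that they equidistribute when they are ordered by
length, and Duke \cite{Duk} proved the same on the modular surface when
they are grouped by discriminant. Basmajian, Parlier and Souto \cite{BPS}
considered an extremal problem at a much finer scale: how short can a
closed geodesic be, if it has to enter every ball of radius $\eps$? Their
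work was extended to surfaces with cusps by Doan \cite{Doa}. Exchanging
the roles of points and lines leads to questions of the type of Danzer's
problem, for which we refer to Solomon and Weiss \cite{SW}.

Let $X$ be a closed connected hyperbolic surface. A subset of $X$ is {\it
$\eps$-dense} if every point of $X$ is at distance at most $\eps$ from
it. We denote by $\cL_X(\eps)$ the least length of an $\eps$-dense closed
geodesic. For $0<\eps\le 1/2$, we have
\begin{equation}\label{eq:known}
\frac{\operatorname{Area}(X)}{2\sinh\eps}\;\le\;\cL_X(\eps)\;\le\;
\frac{C_X}{\eps}\,\log\frac1\eps\;.
\end{equation}
The lower bound comes from the area of the $\eps$-neighborhood of a
closed geodesic, and the upper bound is the theorem of \cite{BPS}. To our
knowledge, there was no surface for which it had been decided whether the
upper bound has the right order.

There are two separate reasons to expect the logarithm. Arcs of unit
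length thrown independently at random become $\eps$-dense only when their
number is of order $\eps^{-1}\log\eps^{-1}$. One can do with
$O(\eps^{-1})$ carefully placed arcs, as in \cite{BPS}, but a geodesic
needs in general a time of order $\log\eps^{-1}$ to pass from one
prescribed arc to the next with precision $\eps$. Our result is that on
arithmetic surfaces, these two losses can be avoided simultaneously.

\begin{theorem}\label{theo:main}
For every closed arithmetic hyperbolic surface $X$, there exist
$C,\eps_0>0$ such that for every $\eps\in\;]0,\eps_0]$, the surface $X$
contains an $\eps$-dense closed geodesic of length at most
$$
\frac C\eps\,\log\log\frac1\eps\;.
$$
\end{theorem}

The theorem applies for instance to the Bolza surface, to the Klein
quartic and the other Hurwitz surfaces, and to all their finite covers.
Hence in every genus $g\ge2$, there are surfaces on which the upper bound
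in \eqref{eq:known} is not of the right order. We do not determine the
exact order of $\cL_X(\eps)$: a factor $\log\log\eps^{-1}$ still
separates Theorem \ref{theo:main} from the lower bound. We prove nothing
for non-arithmetic surfaces.

\medskip
Let us describe the method. On an arithmetic surface, the spacelike
vectors of a lattice define closed geodesics, which are long enough to be
joined together at little cost. Those passing within $\eps$ of a point
$z$ come from the lattice points in a thin region depending on $z$. We
start with too many geodesics, by a factor which is a power of
$\log\eps^{-1}$. This region then contains a large multidimensional
arithmetic progression, unless $z$ lies in one of a few narrow strips,
which we treat separately. We then discard most of the geodesics at
random, according to the approximate value of their discriminant. On a
progression, the discriminant is a quadratic polynomial. So although
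there are about $\eps^{-2}$ points $z$ to take care of, the number of
patterns of approximate discriminants seen from these points is only a
power of $\log\eps^{-1}$. The usual random sampling argument for hitting
sets (compare with \cite{HW}) costs the logarithm of this number.

Section \ref{sec:geod} recalls the description of arithmetic surfaces by
quadratic forms, and the way to join arcs into a closed geodesic. Section
\ref{sec:local} studies the lattice as seen from a point of the surface.
Its main step shows that the discriminant takes many approximate values
on the above progressions. Theorem \ref{theo:main} is proved in Section
\ref{sec:constr}.

\section{On geodesics in arithmetic surfaces}\label{sec:geod}

\subsection{Setting and notation}

Our references are \cite[Chapters 5 and 6]{Mor} for arithmetic groups and
\cite{Cas} for the geometry of numbers.

Let $k\subset\RR$ be a totally real number field of degree $d$, with ring
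of integers $\cO$ and real embeddings
$\sigma_1=\operatorname{id},\sigma_2,\dots,\sigma_d$. Let $q$ be a
ternary quadratic form with coefficients in $\cO$, of signature $(2,1)$,
whose conjugates $q^{\sigma_i}$ are definite for $i\ge2$. We assume that
$q$ does not vanish on $k^3-\{0\}$. For instance, one may take $k=\QQ$
and $q=x_1^2+x_2^2-3x_3^2$. Let $\langle\cdot,\cdot\rangle$ be the
symmetric bilinear form on $\RR^3$ with $\langle v,v\rangle=q(v)$. One
sheet $\HH$ of the hyperboloid $\{q=-1\}$ is a model of the hyperbolic
plane, whose distance we denote by $\operatorname{dist}$.

Every closed arithmetic hyperbolic surface has a finite cover of the form
$\Gamma\backslash\HH$, where $k$ and $q$ are as above and $\Gamma$ is a
torsion-free subgroup of finite index in $\operatorname{SO}(q,\cO)$
preserving $\HH$. An $\eps$-dense closed geodesic in a finite cover
projects to an $\eps$-dense closed geodesic which is no longer. We
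therefore assume from now on that $X=\Gamma\backslash\HH$.

We fix a closed disc $D$ in $\HH$ which projects onto $X$, and we denote
by $D^+$ its closed $1$-neighborhood. We write $A\ll B$ if $A\le cB$ for
a constant $c>0$ depending only on $k,q,\Gamma$ and $D$.

Let $n=3d$ and $\Lambda=\cO^3$. The map $v\mapsto(v,v')$, where
$v'=(\sigma_2v,\dots,\sigma_dv)$, identifies $\Lambda$ with a lattice in
$$
E=\RR^3\times\RR^{3d-3}=\RR^n\;.
$$
We endow the second factor with the norm such that
$|v'|=\max_{i\ge2}|q^{\sigma_i}(\sigma_iv)|^{1/2}$, with $|v'|=0$ if
$d=1$. Both $q(v)$ and $|v'|$ are invariant under $\Gamma$. A nonzero
element of $\cO$ has field norm at least $1$ in absolute value. Hence
\begin{equation}\label{eq:norm}
|q(v)|\ge(1+|v'|)^{2-2d}\qquad\text{for every }v\in\Lambda-\{0\}\;.
\end{equation}

For $z\in\HH$, the plane $z^\perp\subset\RR^3$ is Euclidean for $q$. The
orthogonal projection $v_z$ on $z^\perp$ of a vector $v\in\RR^3$
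satisfies
\begin{equation}\label{eq:pyth}
|v_z|^2=q(v)+\langle v,z\rangle^2\;.
\end{equation}
If $q(v)>0$, we say that $v$ is {\it spacelike}, and we call $q(v)$ its
{\it discriminant} and $h(v)=\sqrt{q(v)}$ its {\it height}. Then
$\ell_v=v^\perp\cap\HH$ is a geodesic line, and
\begin{equation}\label{eq:dist}
\sinh\operatorname{dist}(z,\ell_v)=\frac{|\langle v,z\rangle|}{h(v)}\;.
\end{equation}

\subsection{Rational geodesics}

\begin{lemma}\label{lem:count}
(1) For all $H,a\ge1$, the number of spacelike $v\in\Lambda$ such that
$h(v)\le H$, $|v'|\le a$ and $\ell_v$ meets $D^+$ is $\ll H^3a^{3d-3}$.

(2) For every spacelike $v\in\Lambda$, the line $\ell_v$ projects onto a
closed geodesic $c_v$ in $X$.

(3) If $V$ is a $\Gamma$-invariant set of spacelike elements of
$\Lambda$, then the total length of the distinct primitive closed
geodesics $c_v$ with $v\in V$ is
$\ll\#\{v\in V:\ell_v\cap D\neq\emptyset\}$.
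\end{lemma}

\begin{proof}
(1) If $z\in\ell_v\cap D^+$, then $v$ is a vector of length $h(v)$ in
$z^\perp$. By the compactness of $D^+$, its coordinates in $\RR^3$ are
$\ll H$ in absolute value. It remains to count the points of the fixed
lattice $\Lambda$ in a product of two balls of radii at least $1$.

(2) Let $(z_j)$ be a sequence going to infinity on $\ell_v$, and let
$\gamma_j\in\Gamma$ be such that $\gamma_jz_j\in D$. There are infinitely
many distinct $\gamma_j$, but by (1), only finitely many distinct vectors
$\gamma_jv$. So $v$ is fixed by a nontrivial element of $\Gamma$, which
is a translation along $\ell_v$.

(3) The union of these closed geodesics is the image of the union of the
chords $\ell_v\cap D$ with $v\in V$, and these chords have bounded
length.
\end{proof}

\subsection{Joining arcs}

The following lemma holds on every closed hyperbolic surface. Closing up
a family of arcs in this way is the method of \cite{BPS}.

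\begin{lemma}\label{lem:join}
Let $0<\eps\le1/2$, and let $\alpha_1,\dots,\alpha_m$ be geodesic arcs in
$X$, with total length $S$. There is a closed geodesic of length
$\ll S+m\log\eps^{-1}$ whose closed $\eps$-neighborhood contains all the
$\alpha_i$.
\end{lemma}

\begin{proof}
We use Bowen's specification theorem \cite{Bow} for the geodesic flow of
$X$, in the following form. There is $t_0>0$ such that for all geodesic
arcs $\beta_1,\dots,\beta_m$ in $X$, there is a closed geodesic $c$ of
length at most $\sum_i(\operatorname{length}\beta_i+t_0)$ such that every
lift of every $\beta_i$ lies in the closed $1$-neighborhood of some lift
of $c$.

Let $\beta_i$ be the arc $\alpha_i$ extended by a length
$t=\log(3/\eps)$ at both ends. Parametrize a lift of $\beta_i$ by
arclength on $[0,b]$, and let $f(s)$ be the hyperbolic sine of the signed
distance to the corresponding lift of $c$. Then $f''=f$, so that
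$$
f(s)=f(0)\,\frac{\sinh(b-s)}{\sinh b}+f(b)\,\frac{\sinh s}{\sinh b}\;.
$$
For $s\in[t,b-t]$, this gives $|f(s)|\le2e^{-t}\sinh1\le\eps$.
\end{proof}

\section{The lattice as seen from a point}\label{sec:local}

\subsection{Regular and exceptional points}

The following parameters are used until the end of the paper:
$$
R=\eps^{-1/3},\qquad L=\log\frac1\eps,\qquad T=L^{12d},\qquad
Q=T^{8d},\qquad\eta=Q^{-5}\;.
$$
Thus $T$, $Q$ and $\eta^{-1}$ are fixed powers of $L$, and are negligible
compared with any positive power of $R$. We always assume that $\eps$ is
small enough, in terms of $k,q,\Gamma$ and $D$ only.

For $z\in\HH$ and $(v,v')\in E$, which we still denote by $v$, we define
$$
\pi_z(v)=\frac{v_z}R\in z^\perp\qquad\text{and}\qquad
\|v\|_z=\max\big\{\,|\pi_z(v)|,\;R^2|\langle v,z\rangle|,\;|v'|\,\big\}\;.
$$
This is a norm on $E$. The volume of its unit ball depends neither on $z$
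nor on $\eps$, since the real special orthogonal group of $q$ preserves
the volume, and since the three scaling factors $R^{-1},R^{-1},R^2$ have
product $1$.

A point $z\in D$ is {\it regular} if the following two conditions hold,
and {\it exceptional} otherwise.
\begin{enumerate}
\item[$(i)$] Every $v\in\Lambda-\{0\}$ satisfies $\|v\|_z\ge1/L$.
\item[$(ii)$] Every $v\in\Lambda-\{0\}$ with $\|v\|_z\le T^5$ satisfies
$|\pi_z(v)|\ge1/Q$.
\end{enumerate}
It would not be enough to know that the exceptional points have small
area. We need them to lie along few geodesic arcs.

\begin{lemma}\label{lem:except}
There is a family of $\ll1/(\eps L)$ geodesic arcs in $D^+$ such that
every exceptional point is within distance $\eps$ of one of them.
\end{lemma}

\begin{proof}
If $z$ is exceptional, then there is $v\in\Lambda-\{0\}$ with
$\|v\|_z\le a$ and $|\pi_z(v)|\le b$, where
$$
(a,b)=(1/L,1/L)\qquad\text{or}\qquad(a,b)=(T^5,1/Q)\;.
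$$
Fix one of these two pairs. By \eqref{eq:pyth}, we have
$-a^2R^{-4}\le q(v)\le b^2R^2$. Since $a^2R^{-4}<(1+a)^{2-2d}$, it
follows from \eqref{eq:norm} that $v$ is spacelike, with
\begin{equation}\label{eq:low}
(1+a)^{1-d}\le h(v)\le bR\qquad\text{and}\qquad|v'|\le a\;.
\end{equation}
By \eqref{eq:dist}, the point $z$ is within distance
$w(v)=aR^{-2}/h(v)$ of $\ell_v$. As $a\ge b$, the inequalities
\eqref{eq:low} give $\eps\le w(v)\le1$. In particular, $\ell_v$ meets
$D^+$.

In the Klein model, geodesics are straight, and the hyperbolic and
Euclidean distances are comparable on $D^+$. Using equally spaced chords
of $D^+$ parallel to $\ell_v$, we can hence cover the points of $D$
within distance $w(v)$ of $\ell_v$ by the $\eps$-neighborhoods of
$\ll w(v)/\eps=aR/h(v)$ arcs.

We sum over all $v$ which satisfy \eqref{eq:low} and whose line meets
$D^+$, using Lemma \ref{lem:count}~(1). Those with $h(v)\le1$ contribute
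$\ll aR(1+a)^{4d-4}\le1/(\eps L)$. For $H\ge2$, those with
$H/2<h(v)\le H$ contribute $\ll aRH^2(1+a)^{3d-3}$. The sum over the
powers of two $H\le2bR$ is
$$
\ll ab^2(1+a)^{3d-3}\,\eps^{-1}\;.
$$
The factor $ab^2(1+a)^{3d-3}$ is $\ll L^{-3}$ for the first pair and
$\ll T^{-d-10}$ for the second one. Both are at most $1/L$.
\end{proof}

\subsection{Almost orthogonal pairs}\label{subsec:pairs}

In this subsection, we fix a regular point $z$, and we write $\|\cdot\|$
and $\pi$ for $\|\cdot\|_z$ and $\pi_z$. The implied constants do not
depend on $z$. Let $\Lambda(t)=\{v\in\Lambda:\|v\|\le t\}$. Let
$\lambda_1\le\dots\le\lambda_n$ be the successive minima of $\Lambda$ for
$\|\cdot\|$, attained by vectors $e_1,\dots,e_n\in\Lambda$ which are
linearly independent in $E$. Minkowski's second theorem and condition
$(i)$ give
\begin{equation}\label{eq:mink}
1\ll\lambda_1\cdots\lambda_n\ll1,\qquad\lambda_1\ge1/L,\qquad
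\lambda_n\ll L^{n-1}\;.
\end{equation}
The parallelepiped spanned by the $e_i$ contains a fundamental domain for
$\Lambda$, and is contained in the ball of radius $n\lambda_n$. A
comparison of volumes yields, for every $t>0$,
\begin{equation}\label{eq:ball}
\#\Lambda(t)\ll(t+\lambda_n)^n\ll t^n+L^{n^2}\;.
\end{equation}
In particular, $\#\Lambda(4T)\ll T^n$.

The next result says that, up to a constant, there are no more almost
orthogonal pairs in $\Lambda(2T)$ than there are vectors.

\begin{proposition}\label{prop:pairs}
The number of pairs $(x,y)\in\Lambda(2T)^2$ such that
$|\langle\pi(x),\pi(y)\rangle|\le2\eta$ is $\ll T^n$.
\end{proposition}

Let $B=\Lambda(2T)-\{0\}$. For nonzero $x,y\in\Lambda(T^5)$, the vectors
$\pi(x)$ and $\pi(y)$ are nonzero by $(ii)$. We denote by
$\angle(x,y)\in[0,\pi/2]$ the angle between the lines that they span in
the plane $z^\perp$. It satisfies the triangle inequality, and it depends
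only on the $k$-lines $kx$ and $ky$ in $k^3$. A {\it narrow pair} is a
pair of elements $y_1,y_2$ of $B$, linearly independent over $k$, such
that $\angle(y_1,y_2)\le Q^{-2}$. We need two lemmas.

\begin{lemma}\label{lem:plane}
If narrow pairs exist, then they all span the same $k$-plane $\Pi$ in
$k^3$, and $\angle(x,y)\le\pi/4$ for all $x,y\in B\cap\Pi$.
\end{lemma}

\begin{proof}
Let $\theta=T^4/Q=T^{4-8d}$, so that $Q^{-2}\le\theta$. For
$x,y,w\in B$, let $[x,y,w]\in\cO$ be their determinant in the standard
basis of $k^3$. We start with three observations.

\smallskip
(a) {\it All the conjugates of $[x,y,w]$ are $\ll T^3$ in absolute
value.} For $\sigma_i$ with $i\ge2$, this follows from
$|x'|,|y'|,|w'|\le2T$. For $\sigma_1$, let $(f_1,f_2)$ be an orthonormal
basis of $z^\perp$. Then $|[x,y,w]|$ is a constant, depending only on
$q$, times the absolute value of the determinant of $x,y,w$ in the
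coordinates
\begin{equation}\label{eq:coord}
v\longmapsto\big(\langle\pi(v),f_1\rangle,\;\langle\pi(v),f_2\rangle,\;
R^2\langle v,z\rangle\big)\;,
\end{equation}
and these coordinates are bounded by $2T$ on $B$.

\smallskip
(b) {\it If $\angle(x,y)\ll\theta$ and $\angle(x,w)\ll\theta$, then
$[x,y,w]=0$.} Indeed, take $f_1$ parallel to $\pi(x)$. The second
coordinates of $x,y,w$ in \eqref{eq:coord} are then $\ll\theta T$, so
that $|[x,y,w]|\ll\theta T^3$. With (a), the field norm of $[x,y,w]$ has
absolute value $\ll\theta T^{3d}=T^{4-5d}$. As this norm is an integer
and $\eps$ is small, it vanishes.

\smallskip
(c) {\it Let $(y_1,y_2)$ be a narrow pair, and let
$u=a_1y_1+a_2y_2\neq0$, where $a_1,a_2$ are determinants of triples in
$B$. Then $u\in\Lambda(T^5)$ and $\angle(u,y_1)\ll\theta$.} Indeed, (a)
gives $\|u\|\ll T^4$, hence $u\in\Lambda(T^5)$, and $|\pi(u)|\ge1/Q$ by
$(ii)$. The distance from $\pi(u)$ to the line $\RR\,\pi(y_1)$ is at most
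$|a_2|\,|\pi(y_2)|\,Q^{-2}\ll T^4Q^{-2}$. The claim follows.

\smallskip
Assume that two narrow pairs $(y_1,y_2)$ and $(y_3,y_4)$ span distinct
$k$-planes. Then $[y_1,y_2,y_3]$ and $[y_1,y_2,y_4]$ are not both zero,
so that the vector
$$
u=[y_1,y_2,y_4]\,y_3-[y_1,y_2,y_3]\,y_4
 =[y_1,y_3,y_4]\,y_2-[y_2,y_3,y_4]\,y_1
$$
is nonzero. By (c), we have $\angle(u,y_3)\ll\theta$ and
$\angle(u,y_1)\ll\theta$. Therefore $\angle(y_1,y_j)\ll\theta$ for
$j=2,3,4$. By (b), both $[y_1,y_2,y_3]$ and $[y_1,y_2,y_4]$ vanish, a
contradiction. This proves the first assertion.

Let $(y_1,y_2)$ be a narrow pair and $y\in B\cap\Pi$. The vectors $e_i$
belong to $B$ and span $k^3$ over $\QQ$, hence one of them, say $e$, is
not in $\Pi$. By Cramer's rule,
$$
[y_1,y_2,e]\,y=[y,y_2,e]\,y_1+[y_1,y,e]\,y_2\;,
$$
and this vector is nonzero. By (c), we have $\angle(y,y_1)\ll\theta$. The
second assertion follows, since $\theta$ tends to $0$ with $\eps$.
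\end{proof}

For every $k$-line $\Delta$ through the origin in $k^3$, let
$N(\Delta)=\#(\Delta\cap B)$.

\begin{lemma}\label{lem:lines}
We have $\sum_\Delta N(\Delta)^2\ll T^n$.
\end{lemma}

\begin{proof}
Assume that $N(\Delta)\ge m\ge1$. The line $\Delta$ spans a real subspace
of dimension $d$ in $E$. Let $\delta\le2T$ be the least distance between
two distinct points of $\Delta\cap\Lambda(2T)$. In this subspace, the
open balls of radius $\delta/2$ centered at these points are disjoint and
contained in a ball of radius $3T$. Hence $\delta\le6Tm^{-1/d}$, and
$\Delta$ contains a nonzero element of $\Lambda(6Tm^{-1/d})$.

By $(i)$, this forces $m\le(6TL)^d$. By \eqref{eq:ball}, the number of
lines with $N(\Delta)\ge m$ is $\ll T^nm^{-3}+L^{n^2}$. Summing over the
powers of two $m$, we obtain
$$
\sum_\Delta N(\Delta)^2\ll T^n+L^{n^2}(TL)^{2d}\ll T^n\;,
$$
since $L^{9d^2+2d}\le L^{12d^2}=T^d$.
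\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pairs}]
There are $\ll T^n$ pairs with $x=0$ or $y=0$. For any other pair as in
the statement, condition $(ii)$ gives
$\cos\angle(x,y)\le2\eta Q^2=2Q^{-3}$, so that
\begin{equation}\label{eq:adj}
\angle(x,y)\ge\frac\pi2-\frac1{2Q^2}\;.
\end{equation}
Consider the graph whose vertices are the $k$-lines meeting $B$, where
$kx$ and $ky$ are joined by an edge when \eqref{eq:adj} holds. It
suffices to bound the sum of $N(\Delta)N(\Delta')$ over its edges
$\{\Delta,\Delta'\}$.

The edges both of whose endpoints have degree $1$ are pairwise disjoint.
Their contribution is at most $\sum_\Delta N(\Delta)^2\ll T^n$, by Lemma
\ref{lem:lines}.

Let $\Delta$ be a vertex of degree at least $2$. Since $z^\perp$ is a
plane, two distinct neighbors of $\Delta$ make an angle at most $Q^{-2}$,
hence are spanned by the two vectors of a narrow pair. By Lemma
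\ref{lem:plane}, all the neighbors of $\Delta$ are contained in $\Pi$. By
the same lemma, no edge has both endpoints contained in $\Pi$. Thus no
vertex of degree at least $2$ is contained in $\Pi$, and each remaining
edge joins a vertex of degree $1$ contained in $\Pi$ to a vertex which is
not contained in $\Pi$. The contribution of these edges is therefore at
most
$$
\#(B\cap\Pi)\cdot\max_{\Delta\not\subset\Pi}N(\Delta)\;.
$$
If $\Delta\not\subset\Pi$, then addition is an injective map from
$(B\cap\Pi)\times(B\cap\Delta)$ to $\Lambda(4T)$. So this product is at
most $\#\Lambda(4T)\ll T^n$.
\end{proof}

\subsection{Patterns of discriminants}

The geodesics that we will use come from the $\Gamma$-invariant set
$$
\cV=\{v\in\Lambda\;:\;0<q(v)\le T^2R^2,\ |v'|\le T\}\;.
$$
The {\it color} of $v\in\cV$ is the integer
$$
\chi(v)=\Big\lfloor\frac{q(v)}{\eta R^2}\Big\rfloor\;.
$$
It is also invariant under $\Gamma$. We now show that many colors occur
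near each regular point, and that the lists of these colors can be taken
from a small stock.

\begin{proposition}\label{prop:patterns}
There exist $c_1,c_2>0$, independent of $\eps$, and a collection $\cF$ of
at most $L^{c_1}$ finite subsets of $\ZZ$, each having at least $c_2T^n$
elements, with the following property. For every regular point $z$, there
is $F\in\cF$ such that for every $j\in F$, some $v\in\cV$ satisfies
$$
\operatorname{dist}(z,\ell_v)\le\eps\qquad\text{and}\qquad
|\chi(v)-j|\le1\;.
$$
\end{proposition}

\begin{proof}
Let $z$ be a regular point. We keep the notation of Subsection
\ref{subsec:pairs}.

\medskip\noindent{\bf Step 1: a progression of lines passing near $z$.}
Let $u\in z^\perp\times\{0\}\subset E$ be such that $|\pi(u)|=T/2$.
Rounding its coordinates in the basis $(e_i)$, we find
$v_0=\sum_ib_ie_i$, with $b_i\in\ZZ$, such that
$\|v_0-u\|\le n\lambda_n\le T/16$. Let
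$M_i=\lfloor T/(16n\lambda_i)\rfloor$ and
$$
A=\{a\in\ZZ^n:|a_i-b_i|\le M_i\text{ for all }i\}\;,\qquad
P=\Big\{\sum_ia_ie_i:a\in A\Big\}\;.
$$
By \eqref{eq:mink}, we have $\#P=\prod_i(2M_i+1)\gg T^n$. Every $v\in P$
satisfies $\|v-u\|\le T/8$, whence
$$
\frac{3T}8\le|\pi(v)|\le\frac{5T}8\;,\qquad
|\langle v,z\rangle|\le\frac T{8R^2}\;,\qquad|v'|\le\frac T8\;.
$$
By \eqref{eq:pyth}, it follows that
\begin{equation}\label{eq:approx}
\Big|\frac{q(v)}{R^2}-|\pi(v)|^2\Big|\le T^2\eps^2\le\frac\eta4\;.
\end{equation}
Therefore $v$ is spacelike, with $TR/4\le h(v)\le TR$. So $v\in\cV$, and
\eqref{eq:dist} gives $\operatorname{dist}(z,\ell_v)\le R^{-3}/2\le\eps$.

\medskip\noindent{\bf Step 2: the progression has many colors.}
As in the study of distinct distances (see \cite{GK}), we count
coincidences. If $v,w\in P$ have the same color, then by
\eqref{eq:approx},
$$
|\langle\pi(v-w),\pi(v+w)\rangle|=\big|\,|\pi(v)|^2-|\pi(w)|^2\big|
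\le2\eta\;.
$$
The map $(v,w)\mapsto(v-w,v+w)$ from $P^2$ to $\Lambda(2T)^2$ is
injective. By Proposition \ref{prop:pairs}, the number of pairs in $P^2$
with equal colors is thus $\ll T^n$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:many}
\#\chi(P)\gg(\#P)^2/T^n\gg T^n\;.
\end{equation}

\medskip\noindent{\bf Step 3: the colors have a short description.}
For all $x_1,\dots,x_n\in E$, we have
$|\det(x_1,\dots,x_n)|\ll\prod_j\|x_j\|$, because the unit ball is convex
and has a fixed volume. Moreover, $|\det(e_1,\dots,e_n)|$ is at least the
covolume of $\Lambda$. Cramer's rule and \eqref{eq:mink} give
$|b_i|\ll T/\lambda_i\le TL$. As $M_i\le TL$, the box $A$ is contained in
$[-T^2,T^2]^n$.

The numbers $g_{ij}=\langle\pi(e_i),\pi(e_j)\rangle$ satisfy
$|g_{ij}|\le\lambda_n^2\le T^2$. Let $\widetilde g_{ij}$ be obtained by
rounding $g_{ij}$ towards zero to an integer multiple of $\eta T^{-5}$.
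For $a\in A$ and $v=\sum_ia_ie_i$, we have
$$
\Big|\,|\pi(v)|^2-\sum_{i,j}\widetilde g_{ij}a_ia_j\Big|
\le n^2\eta T^{-1}\le\frac\eta4\;.
$$
Together with \eqref{eq:approx}, this shows that the integer
$$
\widetilde\chi(a)=\Big\lfloor\frac1\eta\sum_{i,j}
\widetilde g_{ij}a_ia_j\Big\rfloor
$$
differs from $\chi(v)$ by at most $1$. Let $F_z=\widetilde\chi(A)$. By
Step 1, this set has the required property for the point $z$. By
\eqref{eq:many}, we have $\#F_z\ge\#\chi(P)/3\gg T^n$.

Let $\cF$ be the collection of the sets $F_z$, for all the regular points
$z$. The set $F_z$ is determined by the box $A$ and the matrix
$(\widetilde g_{ij})$. There are at most $(3T^2)^{2n}$ possible boxes and
at most $(3T^7/\eta)^{n^2}$ possible matrices. The product of these
numbers is bounded by a fixed power of $L$.
\end{proof}

\section{Construction of the geodesic}\label{sec:constr}

\subsection{Selecting the discriminants}

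\begin{proposition}\label{prop:select}
There is a finite family of distinct primitive closed geodesics in $X$,
with total length $\ll\eps^{-1}\log L$, whose union passes within
distance $\eps$ of the image in $X$ of every regular point.
\end{proposition}

\begin{proof}
With the constants of Proposition \ref{prop:patterns}, let
$$
p=\frac{(c_1+1)\log L}{c_2T^n}\;,
$$
which is less than $1$. Let $J$ be a random subset of $\ZZ$, containing
each integer independently with probability $p$. The probability that $J$
is disjoint from some element of $\cF$ is at most
$$
L^{c_1}e^{-pc_2T^n}=1/L<1/2\;.
$$
The set
$$
V=\{v\in\cV\;:\;|\chi(v)-j|\le1\text{ for some }j\in J\}
$$
is $\Gamma$-invariant, and contains a given element of $\cV$ with
probability at most $3p$. By Lemma \ref{lem:count}~(1), the expected
number of $v\in V$ whose line meets $D$ is
$$
\ll p\,(TR)^3\,T^{3d-3}=p\,T^n\eps^{-1}\ll\eps^{-1}\log L\;.
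$$
By Markov's inequality, we may therefore choose $J$ so that it meets
every element of $\cF$, and so that the number of $v\in V$ whose line
meets $D$ is $\ll\eps^{-1}\log L$. By Proposition \ref{prop:patterns},
every regular point is then within distance $\eps$ of $\ell_v$ for some
$v\in V$. By Lemma \ref{lem:count}~(2) and (3), the closed geodesics
$c_v$ with $v\in V$ form a suitable family.
\end{proof}

\subsection{Closing up}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Regard the closed geodesics of Proposition \ref{prop:select} as arcs, and
add to them the images in $X$ of the arcs of Lemma \ref{lem:except}.
Since $D$ projects onto $X$, we obtain a family of $m$ geodesic arcs
whose union is $\eps$-dense, with total length
$$
S\ll\eps^{-1}\log L\;.
$$

Let us bound $m$. At most $2S/L$ of the closed geodesics have length at
least $L/2$. A closed geodesic of length at most $L/2$ is the image of
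the axis of an element of $\Gamma$ which moves the center of $D$ by at
most $L/2+\operatorname{diam}D$. By a comparison of areas, there are
$\ll e^{L/2}=\eps^{-1/2}$ such elements. Finally, Lemma \ref{lem:except}
contributes $\ll1/(\eps L)$ arcs. Hence
$$
m\ll\frac{\log L}{\eps L}\;.
$$

By Lemma \ref{lem:join}, there is a closed geodesic of length
$$
\ll S+mL\ll\frac1\eps\log\log\frac1\eps
$$
whose closed $\eps$-neighborhood contains all these arcs. It is
$2\eps$-dense in $X$. Replacing $\eps$ by $\eps/2$ completes the proof.
\end{proof}

\noindent{\bf Remarks.} (1) The factor $\log\log\eps^{-1}$ enters the
proof only once, as the logarithm of the number of patterns in the proof
of Proposition \ref{prop:select}. We do not know whether it can be
removed.

(2) The invariance of $\Lambda$ under $\Gamma$ is what makes each
selected geodesic useful along its whole length, so that the cost of
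joining it to the others is absorbed. We have no substitute for this on a
non-arithmetic surface, and we do not know whether the upper bound in
\eqref{eq:known} has the right order for some such surface.

\end{document}
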